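# A short explicit construction of reflecting $n$-queens configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai and Kelly proved, by probabilistic methods, that reflecting $n$-queens configurations exist for all sufficiently large $n$. We give a short constructive proof, valid for every $n>1{,}801{,}025$. It uses only congruences and one permutation of twelve symbols.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$, and let $(x,y)\in[n]^2$ be the square in column $x$ and row $y$ of a chessboard. The *reflecting chessboard* has an extra strip of $n$ squares in row $0$, in which the diagonal moves of a queen are reflected. A *reflecting $n$-queens configuration* is a set of $n$ mutually non-attacking queens on $[n]^2$ under this rule.

The two diagonals through $(x,y)$, when extended, meet row $0$ at $x-y$ and $x+y$. We call these two numbers the **ends** of $(x,y)$. Two queens attack each other diagonally, with or without a reflection, exactly when they have a common end. Indeed, equal sums or equal differences mean a common ordinary diagonal. An equality $x+y=x'-y'=\ell$ forces $\ell\in[n]$, and means an attack through square $\ell$ of the strip.

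So a reflecting configuration is a set with one square in each row and each column whose $2n$ ends are distinct.

**Previous results.** Slater [12] asked for which $n$ one can pair $1,\dots,n$ with $n+1,\dots,2n$ so that the $2n$ sums and differences are distinct. He conjectured that this is possible unless $n\in\{2,3,6\}$. Klarner [6] restated the question in terms of reflecting queens (pair $y$ with $n+x$) and gave solutions for $n=4,5,7,8$. Sebastian [11] gave solutions for $9\le n\le 27$.

Dai and Kelly [3] proved existence for all sufficiently large $n$, without an explicit threshold. They construct a weighting of the board, sample a random set of squares from it, and apply the rainbow matching lemma of Glock, Munhá Correia and Sudakov [4], which itself has a substantial probabilistic proof. I know of no other proof of their theorem.

**What is new.** We give an elementary, self-contained proof of the Dai–Kelly theorem, with explicit configurations and an explicit threshold.

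> **Theorem.** A reflecting $n$-queens configuration exists for every $n>1{,}801{,}025$.

The proof uses no probability and no matching theory. We need the classical fact, due to Pauls [9], that $t$ non-attacking queens can be placed on the *ordinary* $t\times t$ board for every $t\ge4$. Its short proof is included in the appendix. We do not settle Slater's conjecture for all the remaining $n$.

**Method and credit.** Pólya [10] composed solutions of the ordinary problem by replacing each queen of one solution with a copy of a toroidal solution. Our main observation is that this substitution also keeps sums apart from differences, provided the substituted pattern is invariant under a quarter turn. Such patterns arise classically from square roots of $-1$ modulo $N$; see [7, 10].

We use substitution to build configurations with a wide empty band around the main diagonal. The intermediate board sizes are then reached by attaching an ordinary solution at the corner. Ago, Bašić and Ciganović [1] also follow a product by a corner block, for a different queens problem.

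## 2. Three short lemmas

We allow points to have half-integer coordinates.

- A **placement on** a finite set $I\subset\mathbb R$ is a subset of $I\times I$ in which each element of $I$ occurs exactly once as a first coordinate and exactly once as a second coordinate.
- A placement $A$ is **good** if the $2|A|$ ends $x\pm y$ of its points are distinct integers.

Our goal is a good placement on $[n]$.

An **$N$-tile** is a placement $P$ on a set $J\subset(-N/2,N/2)$ with the following property. As $(u,v)$ runs through $P$, the sums $u+v$ and the differences $u-v$ each run exactly once through the *same* set $D$ of integers, and these integers are pairwise incongruent modulo $N$. We call $D$ the set of **digits** of $P$.

Put $H_m=\{\tfrac12,\tfrac32,\dots,m-\tfrac12\}$. For sets of numbers or of points, write $NA+P=\{Na+p: a\in A,\ p\in P\}$.

**Lemma 1 (substitution).** *Let $A$ be a good placement on $H_m$ with set of ends $E$, and let $P$ be an $N$-tile on $J$ with set of digits $D$. Then $NA+P$ is a good placement on $NH_m+J$, with set of ends $NE+D$.*

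*Proof.* The numbers $Nx+u$ with $x\in H_m$ and $u\in J$ are distinct, because $|u|<N/2$. Hence $NA+P$ is a placement on $NH_m+J$.

The two ends of $N(x,y)+(u,v)$ are
$$N(x+y)+(u+v)\qquad\text{and}\qquad N(x-y)+(u-v).$$
So the list of all ends consists of the numbers $Ne+d$, one for each pair $(e,d)\in E\times D$. These are distinct, since the residue of $Ne+d$ modulo $N$ determines $d$, and then $e$ is determined too. ∎

**Lemma 2 (tiles).** *Let $N=2k^2+2k+1$ with $k\ge1$, let $a=2k+1$, and put*
$$T_N=\{(x,y)\in[N-1]^2:\ y\equiv ax \pmod N\},\qquad P_N=T_N-(N/2,N/2).$$

1. *$P_N$ is an $N$-tile on $[N-1]-N/2$, and each of its digits $d$ satisfies $0<|d|<N$.*
2. *$T_N$ is a good placement on $[N-1]$, and none of its ends is $0$.*

*Proof.* We have $a^2=2N-1\equiv-1\pmod N$. So $a$ is invertible modulo $N$, and $T_N$ is a placement on $[N-1]$.

Since $(1-a)(1+a)\equiv2$ and $N$ is odd, $1-a$ is invertible as well. Hence the differences $x-y\equiv(1-a)x$ of the points of $T_N$ are nonzero and pairwise incongruent modulo $N$. Let $D$ be the set of these differences. Clearly $D\subset(-N,N)$.

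The quarter turn $(x,y)\mapsto(N-y,x)$ permutes $T_N$, because $a(N-y)\equiv-a^2x\equiv x$. It takes a point with difference $d$ to a point with sum $N+d$. So the sums of the points of $T_N$ run exactly once through $N+D$.

Translating by $-(N/2,N/2)$ preserves differences and lowers sums by $N$, which proves (1). The sets $D$ and $N+D$ are disjoint, since the elements of $D$ are pairwise incongruent. Neither set contains a multiple of $N$. This proves (2). ∎

**Lemma 3 (seed).** *There is a good placement $A$ on $H_{60}$ each of whose ends $e$ satisfies $|e|\ge2$.*

*Proof.* Let $B=\{(\sigma(j)-\frac12,\ j-\frac12): j\in[12]\}$, where $\sigma$ is the permutation below. The last two rows of the table list the ends of $B$.

$$
\begin{array}{c|rrrrrrrrrrrr}
j&1&2&3&4&5&6&7&8&9&10&11&12\\
\sigma(j)&2&11&9&7&10&3&1&12&5&8&6&4\\ \hline
\sigma(j)-j&1&9&6&3&5&-3&-6&4&-4&-2&-5&-8\\
\sigma(j)+j-1&2&12&11&10&14&8&7&19&13&17&16&15
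\end{array}
$$

These 24 integers are distinct and nonzero. So $B$ is a good placement on $H_{12}$ with no end equal to $0$.

The set $P=\{(0,0),\ \pm(1,2),\ \pm(2,-1)\}$ is a $5$-tile on $\{0,\pm1,\pm2\}$ with digits $0,\pm1,\pm3$. By Lemma 1, $A=5B+P$ is a good placement on $5H_{12}+\{0,\pm1,\pm2\}=H_{60}$. Each of its ends has absolute value at least $5-3=2$. ∎

## 3. Proof of the Theorem

**Choice of parameters.** Put $N_k=2k^2+2k+1$, and let $n>1{,}801{,}025=61N_{121}$. Take the least $k\ge 1$ with $n\le61N_k$, so that $k\ge122$. Put
$$N=N_k,\qquad t=n-60N.$$
Then $t\le N$. Since $n>61N_{k-1}=61(N-4k)$, we also have
$$t>N-244k=2k(k-121)+1>4 .$$

**The configuration.** Let $C\subset[t]^2$ be an ordinary $t$-queens configuration, that is, a placement on $[t]$ with distinct sums and distinct differences. Take $A$ from Lemma 3. Take $P_N$ and $T_{61}$ from Lemma 2, noting that $61=N_5$. Define
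$$Q_1=NA+P_N,\qquad Q_2=N\,T_{61},\qquad Q_3=(60N,60N)+C .$$
We show that $Q_1\cup Q_2\cup Q_3$ is a good placement on $[n]$.

**Rows and columns.** By Lemma 1, $Q_1$ is a placement on
$$NH_{60}+[N-1]-N/2,$$
which is the set of non-multiples of $N$ in $[60N]$. Next, $Q_2$ is a placement on the multiples of $N$ in $[60N]$. Finally, $Q_3$ is a placement on $\{60N+1,\dots,n\}$. So the union is a placement on $[n]$.

**Ends of $Q_1\cup Q_2$.** By Lemmas 1, 2(1) and 3, the ends of $Q_1$ are distinct and have the form $Ne+d$ with $|e|\ge2$ and $0<|d|<N$. They are therefore non-multiples of $N$ of absolute value greater than $N$. By Lemma 2(2), the ends of $Q_2$ are distinct nonzero multiples of $N$.

Thus all ends of $Q_1\cup Q_2$ are distinct, and none lies in $(-N,N)$. None exceeds $120N$, because $Q_1\cup Q_2\subset[60N]^2$.

**Ends of $Q_3$.** The differences of $Q_3$ are distinct, and they lie in $(-N,N)$ because $t\le N$. The sums of $Q_3$ are distinct and exceed $120N$. So the ends of $Q_3$ differ from one another and from all ends of $Q_1\cup Q_2$. ∎

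**Remark (counting).** Dai and Kelly also ask how many reflecting configurations there are. Call this number $R(n)$. In the proof, $C$ is arbitrary and $t=(1/61-o(1))n$. There are at least $((1-o(1))te^{-3})^t$ ordinary $t$-queens configurations [2, 8]. Since also $R(n)\le n!$, it follows that $\log R(n)=\Theta(n\log n)$.

## Appendix: ordinary queens for every $t\ge4$

For completeness we verify the standard construction [5]. It is enough to find, for even $t=2h\ge4$, a solution with no queen on the line $x=y$. Adding the queen $(t+1,t+1)$ then gives a solution for $t+1$.

If $3\nmid t+1$, take the points of $[t]^2$ with $y\equiv2x\pmod{t+1}$. Each of $y\equiv2x$, $y-x\equiv x$ and $y+x\equiv3x$ runs once through the nonzero residues, as required.

If $3\mid t+1$, then $h\ge4$ and $3\nmid t$. Take the points of $[t]^2$ satisfying, modulo $t$,
$$y\equiv2x+h-2\quad\text{for }x\le h,\qquad\qquad y\equiv2x+h+1\quad\text{for }x>h .$$

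- *Rows.* Each half gives $h$ distinct values of $y$, and the two halves give opposite parities.
- *Differences.* Modulo $t$, the values of $y-x$ are $h-1,\dots,t-2$ in the first half and $2,\dots,h+1$ in the second, so none is $0$. The repeated residues $h-1,h,h+1$ come from $x=1,2,3$, where $y>x$, and from $x=t-2,t-1,t$, where $y<x$. So the differences are distinct.
- *Sums.* Modulo $t$, the sum $x+y$ is $3x+h-2$ in the first half and $3(x+1)+h-2$ in the second. As $3\nmid t$, only $x=1$ and $x=t$ give the same residue. Their sums are $h+1$ and $3h+1$, which differ. ∎

## References

1. K. Ago, B. Bašić and R. Ciganović, *Closing the gap and settling the problem of queens on an $n\times n$ board, each attacking at most one other*, arXiv:2608.27432 (2026).
2. C. Bowtell and P. Keevash, *The $n$-queens problem*, arXiv:2109.08083 (2021).
3. T. Dai and T. Kelly, *On the existence of reflecting $n$-queens configurations*, arXiv:2407.12742 (2024).
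4. S. Glock, D. Munhá Correia and B. Sudakov, *The $n$-queens completion problem*, Res. Math. Sci. 9 (2022), Paper 41.
5. E. J. Hoffman, J. C. Loessi and R. C. Moore, *Constructions for the solution of the $m$ queens problem*, Math. Mag. 42 (1969), 66–72.
6. D. A. Klarner, *The problem of reflecting queens*, Amer. Math. Monthly 74 (1967), 953–955.
7. L. C. Larson, *A theorem about primes proved on a chessboard*, Math. Mag. 50 (1977), 69–74.
8. Z. Luria and M. Simkin, *A lower bound for the $n$-queens problem*, arXiv:2105.11431 (2021).
9. E. Pauls, *Das Maximalproblem der Damen auf dem Schachbrete*, Deutsche Schachzeitung 29 (1874), 129–134 and 257–267.
10. G. Pólya, *Über die "doppelt-periodischen" Lösungen des $n$-Damen-Problems*, in W. Ahrens, Mathematische Unterhaltungen und Spiele, vol. 2, 2nd ed., Teubner, 1918, 364–374.
11. J. D. Sebastian, *Some computer solutions to the reflecting queens problem*, Amer. Math. Monthly 76 (1969), 399–400.
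12. M. Slater, *Problem 1*, Bull. Amer. Math. Soc. 69 (1963), 333.
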